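# Minuscule lattices are toggle-CDE: a proof by a sum of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hopkins proved that all toggle-symmetric distributions on a minuscule lattice have the same expected down-degree. We prove this in three short steps, by applying the Laplacian of the Hasse diagram to the sum of the squares of the coordinates of a weight. The proof uses no heaps, reduced words, rook statistics or computer calculations. The same three steps prove the theorems on balanced skew shapes and shifted-balanced shapes.

## 1. Introduction

### The theorem

Let $J(P)$ be the lattice of order ideals of a finite poset $P$. Write $\deg I$ for the degree of $I$ in the Hasse diagram of $J(P)$, and $\operatorname{ddeg} I$ for the number of ideals that $I$ covers. For $p\in P$, let $T_p^+(I)$ be the indicator that $p$ is minimal in $P\setminus I$, and let $T_p^-(I)$ be the indicator that $p$ is maximal in $I$.

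A probability distribution on $J(P)$ is *toggle-symmetric* [CHHM] if $\mathbb E\,T_p^+=\mathbb E\,T_p^-$ for every $p$. The uniform distribution is an example, by the bijection $I\mapsto I\cup\{p\}$. Summing over $p$ shows that every toggle-symmetric distribution satisfies
$$\mathbb E\deg=2\,\mathbb E\operatorname{ddeg}.\tag{1}$$
The lattice is *tCDE* if $\mathbb E\operatorname{ddeg}$ is the same for all toggle-symmetric distributions. The common value is its *edge density*. This property implies the CDE and mCDE properties of Reiner, Tenner and Yong [RTY] (see Appendix B).

Let $\mathfrak g$ be a complex semisimple Lie algebra with simple roots $\alpha_i$, simple reflections $s_i$ and Weyl group $W$. An irreducible finite-dimensional representation is *minuscule* if its weights form a single orbit $L=W\omega$. These weights lie on a sphere, so no root string contains three of them. Hence
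$$2(u,\alpha)/(\alpha,\alpha)\in\{-1,0,1\}\quad\text{for every }u\in L\text{ and every root }\alpha.\tag{2}$$
Order $L$ by declaring $v\le u$ when $u-v$ is a nonnegative integer combination of simple roots. (The longest element of $W$ reverses this order, so the opposite convention gives an isomorphic poset.) Then $L$ is a distributive lattice [P], called a *minuscule lattice*, and so $L\cong J(P)$ for some $P$.

**Theorem 1** (Hopkins [H, Theorem 5.2]; the formula is Rush's [R]). *Every minuscule lattice is tCDE. If all roots have squared length $2$, its edge density is $(\omega,\omega)$.*

### Previous proofs

Hopkins's proof goes through the classification of minuscule posets. It uses rook statistics for the three infinite families and identities found by computer for $E_6$ and $E_7$. The rook method comes from [CHHM] and is developed further in [DHPP].

The simplest proof I know of is Rush's [R]. It reduces to simply laced types and treats those uniformly, using:

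1. Stembridge's theory of fully commutative and minuscule Weyl group elements [S1, S2], which realizes $P$ as a labelled heap and gives an explicit isomorphism $J(P)\to L$;
2. the theorem of Rush and Shi [RS, Theorem 6.3] that this isomorphism turns products of toggles into simple reflections;
3. the formula of Rush and Wang [RW, Lemma 3.4] for the number of elements of an ideal that have a given label;
4. two further lemmas evaluating explicit combinations of the $T_p^\pm$, whose coefficients depend on the position of $p$ in the heap.

### What is new

The proof below needs none of these four ingredients. It rests on the one-line identity
$$\Delta f=\deg-2(\omega,\omega),$$
where $\Delta$ is the Laplacian of the Hasse diagram and $f$ is the sum of the squares of the simple-root coordinates. The left side has mean zero because the diamonds of the Hasse diagram are coordinate squares. We never have to describe $P$ or find the coefficient of any $T_p^\pm$.

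I keep two ideas from Rush's proof: the passage to simply laced types, and the use of $(u,u)=(\omega,\omega)$ to produce the constant.

Section 2 is the whole proof of Theorem 1. Section 3 shows that it applies to certain intervals of $L$ as well. This gives one proof of Hopkins's other principal result, on shifted-balanced shapes, and of the theorem of Chan, Haddadan, Hopkins and Moci on balanced skew shapes. Their original proofs use separate rook constructions. The appendices reprove the two background facts quoted above, that $L$ is distributive and that tCDE implies mCDE and CDE.

## 2. Proof of Theorem 1

### 2.1. Simply laced types

Assume that all roots have squared length $2$. The root system may be reducible. For $u\in L$ write
$$u=\sum_i x_i\alpha_i,\qquad y_i=(u,\alpha_i).$$
Then $y_i\in\{-1,0,1\}$ by (2), and $s_iu=u-y_i\alpha_i$. Also $\sum_i x_iy_i=(u,u)=(\omega,\omega)$. Define
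$$f(u)=\sum_i x_i^2,\qquad \Delta f(u)=\sum_{v\sim u}\bigl(f(v)-f(u)\bigr),$$
where $v\sim u$ denotes adjacency in the Hasse diagram.

**Step 1. The neighbours of $u$ are the weights $s_iu$ with $y_i\ne0$.**

Each such weight differs from $u$ by one simple root, so it is a neighbour. Conversely, suppose $u$ covers $v$. Since $|u|=|v|$, we have $(u,u-v)=\frac12|u-v|^2>0$. So some simple root $\alpha_i$ occurring in $u-v$ has $(u,\alpha_i)=1$. Then $v\le u-\alpha_i=s_iu<u$, which forces $v=s_iu$ and $u=s_iv$.

**Step 2. $\Delta f=\deg-2(\omega,\omega)$.**

The reflection $s_i$ changes only the $i$th coordinate, from $x_i$ to $x_i-y_i$. By Step 1,
$$\Delta f(u)=\sum_i\bigl((x_i-y_i)^2-x_i^2\bigr)=\sum_i y_i^2-2\sum_i x_iy_i=\deg u-2(\omega,\omega).\tag{3}$$

**Step 3. $\mathbb E\,\Delta f=0$ for every toggle-symmetric distribution.**

Identify $L$ with $J(P)$ by any isomorphism. Let $p\neq q$ be maximal elements of an ideal $I$, and let $u$ be the weight corresponding to $I$. By Step 1, the ideals $I\setminus\{p\}$ and $I\setminus\{q\}$ are $u-\alpha_i$ and $u-\alpha_j$ for some $i\ne j$. The ideal $I\setminus\{p,q\}$ lies one simple root below each of them, so it is $u-\alpha_i-\alpha_j$. Thus removing $p$ changes $f$ by $(x_i-1)^2-x_i^2$, whether or not $q$ is removed first.

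Repeatedly removing maximal elements other than $p$ reduces $I$ to the principal ideal generated by $p$. Hence $c_p=f(I)-f(I\setminus\{p\})$ is the same for all $I$ in which $p$ is maximal. Therefore
$$\Delta f=\sum_{p\in P}c_p\,(T_p^+-T_p^-),$$
which has mean zero.

Steps 2 and 3 give $\mathbb E\deg=2(\omega,\omega)$. By (1), $\mathbb E\operatorname{ddeg}=(\omega,\omega)$, as required.

*Example.* For the six partitions in a $2\times2$ box (type $A_3$), we have $(\omega,\omega)=1$. The function $f$ is $3/2$ at the top and bottom and $1/2$ elsewhere. From bottom to top, the degrees are $1,3,2,2,3,1$ and the values of $\Delta f$ are $-1,1,0,0,1,-1$.

### 2.2. The other types give no new lattices

This is well known, and the check is short. The lattice $L$ is the product of the lattices for the simple factors of $\mathfrak g$, so we may replace the factors one at a time. Outside types $A,D,E$, the only nonzero minuscule orbits are the following [B, Ch. VIII, §7.3].

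*Type $C_m$.* The weights $\pm e_i$ form a chain with $2m$ elements. So do the weights of the standard representation of type $A_{2m-1}$.

*Type $B_m$.* The weights are the vectors $u\in\{\pm\frac12\}^m$, ordered by comparing all the partial sums $h_i=u_1+\dots+u_i$. Append $u_{m+1}=\pm\frac12$ so that the number of positive entries is even. This gives a minuscule (half-spin) orbit of type $D_{m+1}$. With simple roots $e_1-e_2,\dots,e_m-e_{m+1},e_m+e_{m+1}$, its coordinates are
$$x_i=h_i\quad(i<m),\qquad x_m=\tfrac12(h_m-u_{m+1}),\qquad x_{m+1}=\tfrac12(h_m+u_{m+1}).\tag{4}$$
The last two depend only on $h_m$, and their sum is $h_m$. When $h_m$ rises by $1$, the entry $u_{m+1}$ changes sign. So the smaller of the two, which equals $\frac12h_m-\frac14$, rises by $1$, and the other is unchanged. Hence the two orders agree.

This completes the proof of Theorem 1. ∎

## 3. The same proof for balanced shapes

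Keep the setting of §2.1. Call an interval $K$ of $L$ *balanced* if
$$x_i(u)=0\quad\text{whenever }u\in K\text{ and }s_iu\notin K.$$

**Theorem 2.** *Every balanced interval is tCDE with edge density $(\omega,\omega)$.*

*Proof.* Take degrees and the Laplacian in $K$. The sums in (3) now run over those $i$ with $s_iu\in K$. The sum of the $y_i^2$ is the degree of $u$ in $K$, and the omitted terms $x_iy_i$ are zero. So (3) still holds. Step 3 applies verbatim, because $K$ is a distributive lattice whose covers are covers of $L$. ∎

Let $\lambda/\nu$ be a connected skew shape with $a$ rows and $b$ columns. Draw it in matrix coordinates, in the rectangle with corners $(0,0)$ and $(a,b)$. Each partition in this rectangle is bounded by a path of north and east steps from $(a,0)$ to $(0,b)$. An *outward corner* is a north-then-east turn of the path of $\lambda$, or an east-then-north turn of the path of $\nu$. The shape is *balanced* if all outward corners lie on the line through $(a,0)$ and $(0,b)$.

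**Corollary 3** ([CHHM, Corollary 3.8]). *If $\lambda/\nu$ is balanced, the interval $[\nu,\lambda]$ of Young's lattice is tCDE with edge density $ab/(a+b)$.*

*Proof.* Put $N=a+b$. Encode a path by $u\in\mathbb R^N$, where $u_t=a/N$ if step $t$ is east and $u_t=-b/N$ if it is north. These vectors form a minuscule orbit of type $A_{N-1}$, with $\alpha_t=e_t-e_{t+1}$ and $(u,u)=ab/N$. If the path is at $(i,j)$ after $t$ steps, then
$$x_t=u_1+\dots+u_t=(bi+aj-ab)/N.$$
So the root order is containment of partitions, and $x_t=0$ exactly on the line through $(a,0)$ and $(0,b)$.

The reflection $s_t$ exchanges steps $t$ and $t+1$. If this leaves $[\nu,\lambda]$, it adds a box outside $\lambda$ or removes a box of $\nu$. That box can then also be added to $\lambda$, or removed from $\nu$, respectively. So $(i,j)$ is an outward corner, and $x_t=0$. Theorem 2 applies. ∎

Write $\delta_n=(n,n-1,\dots,1)$, write $c^n$ for the partition with $n$ parts equal to $c$, and add partitions part by part.

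**Corollary 4** ([H, Theorem 4.2]). *Let $0\le k<n$, and let $\nu$ be a balanced partition with $k$ rows and $k$ columns (empty if $k=0$). Let*
$$\lambda=\delta_n+\nu\qquad\text{or}\qquad\lambda=\delta_n+\nu+(n-1-k)^n.$$
*Then the lattice of strict partitions contained in $\lambda$ is tCDE. Its edge density is $(\lambda_1+1)/4$, that is, $(n+k+1)/4$ or $n/2$ respectively.*

*Proof.* Put $m=\lambda_1$. Encode a strict partition $\rho$ with parts at most $m$ by $u\in\{\pm\frac12\}^m$, where $u_i>0$ exactly when $m+1-i$ is a part. Then
$$h_i=\#\{\text{parts of }\rho\text{ exceeding }m-i\}-i/2.$$
So containment is the order of §2.2. Our lattice is therefore a lower interval in the half-spin lattice of type $D_{m+1}$, where $(\omega,\omega)=(m+1)/4$. We check that it is balanced.

An edge leaving the interval at $\rho$ raises some $\rho_{r+1}=\lambda_{r+1}=t$ to $t+1$. Here $r\ge1$ because $t<m$, and strictness gives $\lambda_r\ge\rho_r\ge t+2$. The only partial sum that changes is $h_{m-t}$, whose value at $\rho$ is $r-(m-t)/2$.

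If $t>0$, then $r<n$ and $\nu_r>\nu_{r+1}$. So $(r,\nu_{r+1})$ is an outward corner of $\nu$ or the endpoint $(k,0)$, and in both cases $\nu_{r+1}=k-r$. Hence $m-t=r+k-\nu_{r+1}=2r$. By (4), the coordinate that changes is $x_{m-t}=h_{m-t}=0$.

If $t=0$, then $r=n$ and $\lambda_n\ge2$. So $\lambda$ has the second form, $m=2n-1$, and $h_m=\frac12$. By §2.2, the coordinate that changes is $\frac12h_m-\frac14=0$.

Theorem 2 applies. ∎

The weaker CDE statement for these shifted shapes also has a proof by $q$-integrals and hypergeometric series [KSY].

## Appendix A. Distributivity

The statement of Theorem 1 presupposes Proctor's theorem that $L$ is distributive. The following proof shows that heaps are not needed here either. It combines two standard ideas: minuscule weights are the shortest vectors in their coset, and the minimizers of a submodular function form a sublattice. By §2.2 we may assume that all roots have squared length $2$.

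Let $S$ be the set of shortest vectors in $\omega+\sum_i\mathbb Z\alpha_i$. It is nonempty and $W$-stable. For $v\in S$, the inequalities $|v\pm\alpha_i|\ge|v|$ give $(v,\alpha_i)\in\{-1,0,1\}$.

We claim that $S=L$. Given an orbit $O\subseteq S$, choose $u\in L$ and $v\in O$ so that $u-v=\sum m_i\alpha_i$ has $\sum|m_i|$ minimal. If $u\ne v$, then
$$0<|u-v|^2=\sum_i m_i\bigl((u,\alpha_i)-(v,\alpha_i)\bigr).$$
So for some $i$, either $m_i(u,\alpha_i)>0$ or $m_i(v,\alpha_i)<0$. Applying $s_i$ to $u$ or to $v$, respectively, lowers $|m_i|$ and fixes the other coefficients. This contradicts minimality. Hence $O=L$, proving the claim.

Now let $u,v\in L$, and let $w$ be their coordinatewise minimum in the basis of simple roots. Write $u=w+\beta$ and $v=w+\gamma$, so that their coordinatewise maximum is $w+\beta+\gamma$. The vectors $\beta,\gamma$ are nonnegative integer combinations of disjoint sets of simple roots, so $(\beta,\gamma)\le0$. Therefore
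$$|w|^2+|w+\beta+\gamma|^2=|u|^2+|v|^2+2(\beta,\gamma)\le|u|^2+|v|^2.$$
Thus $w$ and $w+\beta+\gamma$ both lie in $S=L$. So $L$ is a sublattice of a product of chains, and is distributive. ∎

## Appendix B. tCDE implies mCDE and CDE

Let $\pi_k$ be the distribution of a uniformly chosen member of a uniformly chosen $k$-element chain of $J(P)$. The CDE property says that $\pi_1$ and $\pi_{|P|+1}$ give the same expected down-degree. The mCDE property asks for that same expectation whenever ideals are weighted by the number of multichains of a fixed length that contain them. Such a weighting is a mixture of the $\pi_k$, because the number of these multichains with a given underlying chain depends only on the size of that chain.

So it suffices to show that each $\pi_k$ is toggle-symmetric. We adapt the involution of [CHHM] to strict chains.

Fix $p$. Call an ideal *active* if $p$ can be added to it or removed from it. Equivalently, it contains every element strictly below $p$ and none strictly above $p$. In a chain, the active members form a consecutive block. If this block is nonempty, the earlier members omit $p$ and the later ones contain $p$.

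Let $A_1\subsetneq\dots\subsetneq A_s$ be the distinct sets obtained by deleting $p$ from the active members. The block has the form
$$A_1,\dots,A_b,\quad A_{s-c+1}\cup\{p\},\dots,A_s\cup\{p\},$$
where $0\le b,c\le s$ and $b+c\in\{s,s+1\}$. Interchanging $b$ and $c$, and keeping the inactive members, is an involution on $k$-element chains. It exchanges the sums of $T_p^+$ and $T_p^-$ over the chain, which are $b$ and $c$. Hence $\pi_k$ is toggle-symmetric. ∎
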